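\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coeff}{coeff}
\def\cO{\mathcal O}\def\tO{\widetilde{\mathcal O}}\def\tX{\widetilde X}
\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cF{\mathcal F}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\fr{\mathfrak f}\def\un{\mathfrak u}\def\fm{\mathfrak m}
\def\bq{\mathbf q}\def\bn{\mathbf n}\def\sE{\mathsf E}
\def\al{\alpha}\def\ta{\tau}\def\eps{\varepsilon}

\begin{document}

\title{Stable pairs on singular curves via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

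\begin{abstract}
Mozgovoy and Reineke proved a wall-crossing formula and a closed formula for the motives of the moduli spaces of stable pairs on a smooth projective curve. We extend both to all integral projective curves, with arbitrary singularities, for every rank, degree and stability parameter. We also compute the motives of the moduli stacks of semistable torsion-free sheaves. In rank $r$, each singular point enters through one polynomial in $r$ variables. We determine this polynomial for nodes and cusps. For curves with these singularities, the result is an average of the smooth formula with respect to a big $q$-Hermite measure.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute motivic invariants of moduli spaces of pairs on singular curves. For smooth curves, this problem was solved in rank two by Thaddeus \cite{Th}, in rank three by Mu\~noz \cite{Mu}, and in all ranks by Mozgovoy and Reineke \cite{MR}. Later work, for instance on Chow motives in small rank \cite{FHP} and on non-abelian zeta functions \cite{WZ}, also assumes that the curve is smooth.

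On a singular curve one replaces vector bundles by torsion-free sheaves \cite{Se}, and much less is known. Pairs of rank one on Gorenstein curves were studied by Pandharipande and Thomas \cite{PT}. Dan and Kaur \cite{DK} computed the Hodge--Poincar\'e polynomial of the moduli space of rank two sheaves with fixed determinant on an irreducible nodal curve. Burban and Kreu\ss ler \cite{BK} described the stable sheaves in arithmetic genus one, and Huang and Jiang \cite{HJ} studied Quot schemes of points in higher rank. We know of no formula for pairs or semistable sheaves in general rank and genus. The difficulty is that $\dim\Hom-\dim\Ext^1$ is no longer determined by ranks and degrees, so the integration map used in \cite{MR} is not multiplicative.

We now state our results. Let $X$ be an integral projective curve of arithmetic genus $g$, with normalization $\tX$. It need not be Gorenstein. A pair $(E,s)$ is a torsion-free sheaf with a nonzero section, and isomorphisms of pairs are required to preserve the section. Let $\cM_\ta(r,d)$ be the stack of $\ta$-semistable pairs of rank $r$ and degree $d$. With our convention its motive is $q-1$ times that of the stack in \cite{MR}, where $q=[\mathbb A^1]$. Let $\cM(r,d)$ be the stack of semistable torsion-free sheaves.

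We replace the ring of motives $R$ by an $R$-algebra $\Lambda$, in general non-commutative, with a linear map $\int:\Lambda\to R$. Every family of torsion-free sheaves has a class in $\Lambda$, and $\int$ sends this class to the motive of the base. Let $\fr_\ta$ and $\fr_\infty$ be the generating series, with coefficients in $\Lambda$, of the $\ta$-semistable pairs and of the pairs of rank one. Let $\un_{\ge\ta}$ and $\un_{>\ta}$ be those of the sheaves whose Harder--Narasimhan slopes are all $\ge\ta$, respectively $>\ta$ (see Section \ref{sec:wc}).

\begin{theorem}\label{th:wc}
For every integral projective curve and every $\ta\in\mathbb R$,
\[\fr_\ta=\bigl(\un_{>\ta}^{-1}\circ\fr_\infty\circ\un_{\ge\ta}\bigr)\big|_{\mu\le\ta}.\]
\end{theorem}

For smooth $X$ the map $\int$ is multiplicative and we recover \cite[Theorem 1.1]{MR}. In general $\Lambda$ can be eliminated from the answer by means of a zeta function in several variables. For $\bn=(n_1,\dots,n_r)\in\mathbb N^r$, let $Q_\bn$ parametrize the inclusions $\cO_X^{\oplus r}\subset E$ into torsion-free sheaves of rank $r$ such that $\deg(E_i/E_{i-1})=n_i$, where $E_i\subset E$ is the saturation of the first $i$ summands. Put
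\begin{align*}
Z_X^{(r)}(t_1,\dots,t_r)&=\sum_{\bn}q^{-\sum_i(i-1)n_i}[Q_\bn]\,t_1^{n_1}\cdots t_r^{n_r},\\
P_X^{(r)}(t_1,\dots,t_r)&=Z_X^{(r)}(t_1,\dots,t_r)\prod_{i=1}^r(1-t_i)(1-qt_i).
\end{align*}
We will show that $P_X^{(r)}$ is a polynomial. More precisely,
\begin{equation}\label{eq:euler}
P_X^{(r)}(t_1,\dots,t_r)=\prod_{i=1}^rP_{\tX}(t_i)\prod_{y\in\operatorname{Sing}X}N^{(r)}_y(t_1,\dots,t_r),
\end{equation}
where $P_{\tX}$ is the numerator of the motivic zeta function of $\tX$, and $N_y^{(r)}$ is a polynomial depending only on the completed local ring at $y$.

For a composition $\rho=(r_1,\dots,r_k)$ with sum $|\rho|$, write $r_{\le i}=r_1+\dots+r_i$ and $r_{>i}=|\rho|-r_{\le i}$, and put
\begin{align*}
\bq_\rho&=(q^{-r_1},\dots,q^{-2},q^{-1},\ \dots,\ q^{-r_k},\dots,q^{-2},q^{-1}),\\
\gamma_\rho&=\prod_{i=1}^k\frac{q^{(g-1)\binom{r_i+1}2}}{(1-q^{-r_i})\prod_{j=1}^{r_i-1}(1-q^{-j})^2}\ \prod_{i=1}^{k-1}\frac1{1-q^{r_i+r_{i+1}}},\\
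A_\rho(t)&=q^{\sum_{i<k}(r_i+r_{i+1})\lceil r_{>i}\ta\rceil}\,
\frac{(q^{r_1-|\rho|}t)^{\lceil|\rho|\ta\rceil}}{1-q^{r_1-|\rho|}t},\\
C_\rho(t)&=-q^{-\sum_{i<k}(r_i+r_{i+1})\lfloor r_{\le i}\ta\rfloor}\,
\frac{(q^{|\rho|-r_k}t)^{\lfloor|\rho|\ta\rfloor+1}}{1-q^{|\rho|-r_k}t}.
\end{align*}
For the empty composition, $\bq_\rho$ is empty and $\gamma_\rho=A_\rho=C_\rho=1$. Rational functions in $t$ are expanded at $t=0$.

\begin{theorem}\label{th:explicit}
Let $X$ be an integral projective curve, let $r\ge1$ and $d\in\mathbb Z$, and let $\ta\ge d/r$. Then
\begin{multline*}
[\cM_\ta(r,d)]=q^{(g-1)\binom r2}\coeff_{t^d}\sum_{|\rho|+|\sigma|=r-1}q^{(1-g)|\rho|}\gamma_\rho\gamma_\sigma\\
\cdot C_\rho(q^{-|\sigma|}t)\,A_\sigma(q^{|\rho|+1}t)\,
\frac{P_X^{(r)}(\bq_\rho,z,\bq_\sigma)}{(1-z)(1-qz)}\bigg|_{z=q^{|\rho|-|\sigma|}t}.
\end{multline*}
Moreover, with $\{\cdot\}$ denoting the fractional part,
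\[[\cM(r,d)]=q^{(g-1)\binom r2}\sum_{|\rho|=r}\gamma_\rho\,q^{\sum_{i<k}(r_i+r_{i+1})\{r_{\le i}d/r\}}P_X^{(r)}(\bq_\rho).\]
\end{theorem}

The stack $\cM_\ta(r,d)$ is empty for $\ta<d/r$, so all parameters are covered. The first formula extends \cite[Theorem 1.2]{MR}, and the second extends Zagier's formula \cite{Za}. The cases $\ta=d/r\in\mathbb N$ give the coefficients of the non-abelian zeta functions of $X$.

For nodes and cusps we evaluate the local polynomials. Let $\eps=1$ for a node and $\eps=0$ for an ordinary cusp. Define monic polynomials $h_n(a)$ by $h_{-1}=0$, $h_0=1$ and
\begin{equation}\label{eq:hermite}
a\,h_n=h_{n+1}+\eps q^{-n}h_n+(q-q^{1-n})h_{n-1}.
\end{equation}
Let $\sE_\eps:R[a]\to R$ be the linear form with $\sE_\eps(1)=1$ and $\sE_\eps(h_n)=0$ for $n\ge1$.

\begin{theorem}\label{th:nodal}
Suppose that all singular points of $X$ are nodes or ordinary cusps. Attach a variable $a_y$ to each singular point $y$, and put
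\[P_{\mathbf a}(t)=P_{\tX}(t)\prod_y(1-a_yt+qt^2),\qquad \sE=\bigotimes_y\sE_{\eps_y}.\]
Then $P_X^{(r)}(t_1,\dots,t_r)=\sE\bigl(P_{\mathbf a}(t_1)\cdots P_{\mathbf a}(t_r)\bigr)$. Hence $[\cM_\ta(r,d)]$ and $[\cM(r,d)]$ are obtained by substituting the numerator $P_{\mathbf a}$ into the formulas for a smooth curve of genus $g$, and then applying $\sE$.
\end{theorem}

This covers, in particular, all irreducible stable curves. Up to rescaling, the $h_n$ are the continuous big $q$-Hermite polynomials with base $q^{-1}$ and parameter $\eps q^{-1/2}$. So for real $q>1$ the form $\sE_\eps$ is integration against a probability measure on $[-2\sqrt q,2\sqrt q]$, see \cite[\S14.18]{KLS}. Thus a node or a cusp behaves like an elliptic factor of the Jacobian with a random trace of Frobenius. Substituting the rank one zeta function of $X$ into the smooth formula gives a wrong answer (Example \ref{ex}).

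The shape of Theorem \ref{th:wc} and the inversion formulas of Section \ref{sec:zagier} come from \cite{MR}. The limit argument in Section \ref{sec:zeta} adapts the classical derivation of the Siegel mass formula by counting sections. What makes these arguments work on a singular curve is Section \ref{sec:alg}. There we show that a class in $\Lambda$ is unchanged by modifications at a smooth point, and that the obstruction to lifting a section can be cancelled without changing a sheaf near the singularities. The second fact uses integrality, and we do not treat reducible or non-reduced curves. We also do not evaluate $N_y^{(r)}$ in closed form for singularities other than nodes and cusps.

\section{Preliminaries}

\subsection{Motives}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Let $R$ be the dimensional completion of $K_0(\mathrm{Var}_\Bbbk)[q^{-1}]$. The elements $q^n-1$, $n\ge1$, are invertible in $R$. All our stacks have affine stabilizers. A stack of finite type is stratified by quotients $[Y/\mathrm{GL}_n]$, each of class $[Y]/[\mathrm{GL}_n]$. More generally, a stack has a class in $R$ if it has a countable stratification by stacks of finite type whose dimensions tend to $-\infty$. The same constructions apply relative to a base stack.

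A morphism of stacks of finite type which is an equivalence on $\Bbbk$-points preserves classes. Passing to a torsor under a vector bundle of rank $n$ multiplies the class by $q^n$. We refer to \cite{BD,Br} for these facts. When computing the class of a family over a variety, we may stratify the base. By noetherian induction, we may therefore use any construction that is available at the generic points of the strata.

\subsection{Torsion-free sheaves}
Put $\deg E=\chi(E)-(1-g)\rk E$. The type of $E$ is $(\rk E,\deg E)$, and its slope is $\mu(E)=\deg E/\rk E$. For $\al=(r,d)$ and $\al'=(r',d')$, put
\[\chi(\al,\al')=rd'-r'd+(1-g)rr',\qquad \chi(\al)=d+(1-g)r.\]
For sheaves, $\chi(E,F)$ always denotes this form evaluated on their types.

Let $\cT_{r,d}$ be the stack of torsion-free sheaves of type $(r,d)$. It has a Harder--Narasimhan stratification, with strata of finite type \cite{Se,HL}. The dualizing sheaf is torsion-free of type $(1,2g-2)$. Hence $H^1(E)=0$ if $E$ is semistable of slope $>2g-2$.

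We fix a smooth point $p\in X$. The open set $U=X\setminus\{p\}$ is affine.

\begin{lemma}\label{lm:bound}
For torsion-free sheaves $E,F$, the integer
\[e(E,F)=\dim\Ext^1(E,F)-\dim\Hom(E,F)+\chi(E,F)\]
is bounded in terms of $X$ and the ranks of $E$ and $F$.
\end{lemma}

\begin{proof}
For a smooth point $y$ we have $\Ext^1(E,\Bbbk_y)=\Ext^2(\Bbbk_y,F)=0$, while $\Hom(E,\Bbbk_y)$ and $\Ext^1(\Bbbk_y,F)$ have dimensions $\rk E$ and $\rk F$. By the long exact sequences, $e(E,F)$ does not change if $E$ or $F$ is modified at smooth points.

Let $\nu:\tX\to X$ be the normalization and $\mathfrak c$ the conductor. The bundle $\nu^*E/\text{torsion}$ is trivial near the preimage of $\operatorname{Sing}X$. So after such modifications we have $\mathfrak c^{\oplus r}\subset E\subset\nu_*\cO_{\tX}^{\oplus r}$, where $r=\rk E$. These sheaves form a bounded family, and the same argument applies to $F$.
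\end{proof}

If $E$ has Harder--Narasimhan quotients of ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$, put
\[\Delta(E)=\sum_ir_i\max(0,\mu(E)-\mu_i).\]
In $\cT_{r,d}$, only finitely many strata have $\Delta$ below a given bound.

\begin{lemma}\label{lm:strata}
There is a constant $\kappa$, depending only on $X$ and $r$, such that every Harder--Narasimhan stratum of $\cT_{r,d}$ has dimension at most $\kappa-r\Delta$. If $\mu(E)\ge2g-1$, then $h^1(E)\le\Delta(E)$. If $\Delta(E)<\mu(E)-2g+2$, then $h^1(E)=0$.
\end{lemma}

\begin{proof}
Twisting by $\cO_X(p)$ shows that $\dim\cM(r',d')$ is bounded for $r'\le r$. By Lemma \ref{lm:bound}, a stratum has dimension at most $\kappa-\sum_{i<j}r_ir_j(\mu_i-\mu_j)$. The terms of this sum with $\mu_i\ge\mu(E)>\mu_j$ add up to $r\Delta$, and the other terms are positive.

Let $F$ be semistable with $\mu(F)\le 2g-2$, and let $n=\lfloor2g-1-\mu(F)\rfloor$. Then $H^1(F(np))=0$, so $h^1(F)\le n\rk F$. Therefore $h^1(E)\le\sum_i r_i\max(0,2g-1-\mu_i)$, which gives the second claim. The third follows from $\mu_i\ge\mu(E)-\Delta(E)$.
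\end{proof}

\subsection{Semistable pairs}
Let $\cP_{r,d}$ be the stack of all pairs of type $(r,d)$.

\begin{definition}\label{df:ss}
A pair $(E,s)$ is $\ta$-semistable if
\begin{enumerate}
\item every nonzero subsheaf of $E$ has slope $\le\ta$;
\item every nonzero torsion-free quotient of $E/s\cO_X$ has slope $\ge\ta$.
\end{enumerate}
\end{definition}

\section{The coefficient algebra}\label{sec:alg}

\subsection{Construction}
Let $H_r$ be the completed Grothendieck group relative to $\bigsqcup_d\cT_{r,d}$, and let $H_0=R$. As a topological $R$-module, $H_r$ is generated by the classes of families of torsion-free sheaves over varieties. Forgetting the sheaves gives a continuous linear map $\int:H_r\to R$.

For families $\cY',\cY''$ of types $\al',\al''$, the Hall product $[\cY']*[\cY'']$ is the class of the stack of extensions $0\to E'\to E\to E''\to0$ with $E'$ in $\cY'$ and $E''$ in $\cY''$. It is associative \cite{Br}. We use the renormalized product
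\[[\cY']\,[\cY'']=q^{\chi(\al'',\al')}[\cY']*[\cY''],\]
which is again associative. By Lemma \ref{lm:bound}, it adds dimensions up to an error bounded in terms of the ranks. Hence it extends continuously to $H=\bigoplus_rH_r$.

\begin{definition}
Let $\mathcal N_r$ be the set of $h\in H_r$ such that $\int h'hh''=0$ for all $h',h''\in H$. It is closed, and $\mathcal N=\bigoplus_r\mathcal N_r$ is a two-sided ideal on which $\int$ vanishes. We put $\Lambda=H/\mathcal N$.
\end{definition}

\subsection{Modifications at a smooth point}

\begin{lemma}\label{lm:local}
Two families of torsion-free sheaves over a variety $Y$ which are isomorphic on $U\times Y$ have the same class in $\Lambda$.
\end{lemma}

\begin{proof}
After stratifying $Y$, the two families are connected by a chain of inclusions with cokernel $\cO_{\{p\}\times Y}$. So it suffices to treat one such inclusion $E_1\subset E$. We must show that $\int[F'][E][F'']=\int[F'][E_1][F'']$ for all families $F',F''$ over varieties. Let their ranks be $r',r''\ge0$, and work over the product of the three bases.

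Let $\cF(E)$ be the stack of filtered sheaves $G_1\subset G_2\subset G$ whose successive quotients are identified with $F',E,F''$. Then
\begin{equation}\label{eq:triple}
\int[F'][E][F'']=q^{\chi(E,F')+\chi(F'',F')+\chi(F'',E)}[\cF(E)].
\end{equation}
Let $\mathcal C$ be the stack of inclusions of filtered sheaves $G'\subset G$ which induce $E_1\subset E$ on the middle quotient and the identity on the other two.

Given $G$, such a $G'$ is the kernel of a map $G/G_1\to\Bbbk_p$ extending the given map $E\to\Bbbk_p$. These maps form a torsor under $\Hom(F'',\Bbbk_p)$. Given $G'$, such a $G$ is determined by $G_2$, that is, by a class in $\Ext^1(\Bbbk_p,G_2')$ lifting the class of $E$ in $\Ext^1(\Bbbk_p,E_1)$. The functor $\Ext^1(\Bbbk_p,-)$ is exact on torsion-free sheaves, so these lifts form a torsor under $\Ext^1(\Bbbk_p,F')$. Hence
\[q^{r''}[\cF(E)]=[\mathcal C]=q^{r'}[\cF(E_1)].\]
Replacing $E$ by $E_1$ raises the exponent in \eqref{eq:triple} by $r'-r''$, and the claim follows.
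\end{proof}

The lemma extends to families over stacks, by passing to $\mathrm{GL}_n$-torsors and convergent sums.

\subsection{Lifting sections}
The next lemma takes the place of the vanishing of $\Ext^2$ in \cite{MR}.

\begin{lemma}\label{lm:lift}
Let $\cY'$ be a family of sheaves $E'$ of type $\al'$, and let $\cY''$ be a family of pairs $(E'',s'')$, both over stacks of finite type. Let $\cZ$ be the stack of extensions $0\to E'\to E\to E''\to0$ together with a section of $E$ lifting $s''$. Then
\[[\cZ]=q^{\chi(\al')}\,[\cY']*[\cY'']\quad\text{in }\Lambda.\]
\end{lemma}

\begin{proof}
We may assume that the two bases are varieties. Stratify their product so that the spaces below form trivial vector bundles, compatibly with base change, and the maps between them have constant rank. We omit the base from the notation.

Let $V=\Ext^1(E'',E')$. The extensions in $V_0=H^1(\mathcal Hom(E'',E'))\subset V$ split over the affine set $U$. Pull-back along $s''$ gives a map $\partial:V\to H^1(E')$. On $V_0$ it is induced by
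\[\mathcal Hom(E'',E')\to E',\qquad f\mapsto f(s'').\]
The section $s''$ is nonzero at the generic point of $X$, so the cokernel of this map has finite support. Therefore $\partial|_{V_0}$ is surjective, and we can write $V=V_0\oplus V_1$ with $V_1\subset\ker\partial$.

Over $U$, the universal extension on $V$ is pulled back from $V_1$. Regarding subspaces of $V$ as families of sheaves, we obtain from Lemma \ref{lm:local}
\[[V]=q^{\dim V_0}[V_1],\qquad[\ker\partial]=q^{\dim V_0-h^1(E')}[V_1]\quad\text{in }\Lambda.\]
The stack of all extensions is the quotient of $V$ by $\Hom(E'',E')$. The stack $\cZ$ is the quotient, by the same group, of an $H^0(E')$-torsor over $\ker\partial$. So their classes differ by the factor $q^{h^0(E')-h^1(E')}$.
\end{proof}

\section{Wall-crossing}\label{sec:wc}

\subsection{Integration map}
Consider the series $\sum_\al\lambda_\al x^\al$ with $\lambda_\al\in\Lambda$ and $\al\in\{0\}\cup(\mathbb Z_{>0}\times\mathbb Z)$, in which the degrees are bounded below in each rank. We adjoin a variable $\xi$, let all variables commute with $\Lambda$, and multiply according to
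\[x^{(r,d)}\circ x^{(r',d')}=q^{rd'-r'd}x^{(r+r',d+d')},\qquad x^\al\circ\xi=q^{\chi(\al)}\xi\circ x^\al.\]
For a family $\cY$ of sheaves or of pairs of type $\al=(r,d)$, put
\[I(\cY)=q^{(1-g)\binom r2}[\cY]\,x^\al\qquad\text{or}\qquad I(\cY)=q^{(1-g)\binom r2}[\cY]\,\xi\circ x^\al,\]
respectively. The map $I$ takes the stack of extensions with subobject in $\cY'$ and quotient in $\cY''$ to $I(\cY')\circ I(\cY'')$ in the following two cases.
\begin{enumerate}
\item[(a)] $\cY''$ is a family of sheaves, and $\cY'$ is a family of sheaves or of pairs. This holds by the definition of the product in $\Lambda$.
\item[(b)] $\cY''$ is a family of pairs, $\cY'$ is a family of sheaves, and the extensions carry a lift of the section. This is Lemma \ref{lm:lift}.
\end{enumerate}

Put $\fr_\ta=\sum_{r,d}I(\cM_\ta(r,d))$ and $\fr_\infty=\sum_{n\ge0}I(\cP_{1,n})$. Let $\un_{\ge\ta}$ and $\un_{>\ta}$ be the images under $I$ of the stacks of sheaves with all Harder--Narasimhan slopes $\ge\ta$, respectively $>\ta$. Both have constant term $1$. The symbol $|_{\mu\le\ta}$ retains the terms of positive rank with $d/r\le\ta$, and similarly for other inequalities.

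\subsection{The wall-crossing formula}

\begin{proof}[Proof of Theorem \ref{th:wc}]
Let $\mathcal S$ be the stack of pairs satisfying condition (2) of Definition \ref{df:ss}. We decompose it in two ways.

First, let $L\subset E$ be the saturation of $s\cO_X$. Condition (2) says that all Harder--Narasimhan slopes of $E/L$ are $\ge\ta$. So $\mathcal S$ is of finite type in each type $(r,d)$, and is empty unless $d\ge(r-1)\ta$. The same then holds for $\cM_\ta(r,d)$. By (a), we have $I(\mathcal S)=\fr_\infty\circ\un_{\ge\ta}$.

Second, let $E'\subset E$ be the part of the Harder--Narasimhan filtration with slopes $>\ta$, and let $s''$ be the image of $s$ in $E''=E/E'$. If $s''=0$, then $E'\ne0$ and $\deg E''\ge\ta\rk E''$ by (2), so $\mu(E)>\ta$. If $s''\ne0$, then $(E'',s'')$ is $\ta$-semistable.

Conversely, let $(E,s)$ be an extension of a $\ta$-semistable pair $(E'',s'')$ by a sheaf $E'$ with all Harder--Narasimhan slopes $>\ta$. Then $E'$ is the subsheaf defined above. Every quotient of $E/s\cO_X$ is an extension of a quotient of $E''/s''\cO_X$ by a quotient of $E'$, so $(E,s)$ satisfies (2). Hence, by (b),
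\[\fr_\infty\circ\un_{\ge\ta}=\un_{>\ta}\circ\fr_\ta+\mathfrak e,\]
where all terms of $\mathfrak e$ have slope $>\ta$. All terms of $\un_{>\ta}^{-1}\circ\mathfrak e$ then have slope $>\ta$, while all terms of $\fr_\ta$ have slope $\le\ta$. It remains to multiply by $\un_{>\ta}^{-1}$ on the left and truncate.
\end{proof}

\section{Zeta functions}\label{sec:zeta}

\subsection{A mass formula}
Put $Z_n=[\cP_{1,n}]\in\Lambda$, and define
\[Z(t)=\sum_{n\ge0}Z_nt^n,\qquad P(t)=(1-t)(1-qt)Z(t).\]

\begin{proposition}\label{pr:mass}
The series $P(t)$ is a polynomial of degree at most $2g$. The element $b_r=q^{(1-g)\binom r2}[\cT_{r,d}]\in\Lambda$ is independent of $d$, and
\[b_r=q^{(g-1)\binom{r+1}2}\,\frac{P(q^{-r})\cdots P(q^{-2})P(q^{-1})}{(1-q^{-r})\prod_{j=1}^{r-1}(1-q^{-j})^2}.\]
\end{proposition}

\begin{proof}
The class $[\cT_{r,d}]$ exists by Lemma \ref{lm:strata}. The stack of inclusions $E_1\subset E$ with cokernel isomorphic to $\Bbbk_p$ is the projectivization of a vector bundle of rank $r$, both over $\cT_{r,d}$ and over $\cT_{r,d-1}$. Since $[\mathbb P^{r-1}]$ is invertible, Lemma \ref{lm:local} gives $[\cT_{r,d}]=[\cT_{r,d-1}]$ in $\Lambda$.

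For $n>2g-2$, Riemann--Roch now gives $Z_n=(q^{n+1-g}-1)b_1$. So $\deg P\le2g$, and $Z(t)$ differs by a polynomial from
\[b_1\Bigl(\frac{q^{1-g}}{1-qt}-\frac1{1-t}\Bigr).\]
Thus $P(q^{-1})=q^{1-g}(1-q^{-1})b_1$, which is the formula for $r=1$.

Let $r\ge2$ and $\al=(r,d)$. Stratifying $\cP_{r,d}$ by the degree $n$ of the saturation of the section, we get
\[[\cP_{r,d}]=\sum_{n\ge0}q^{d-rn+(g-1)(r-1)}Z_n[\cT_{r-1,d-n}].\]
The sum converges because $r\ge2$. Therefore
\[q^{-\chi(\al)}[\cP_{r,d}]=q^{(g-1)(2r-1)}Z(q^{-r})[\cT_{r-1,0}]\quad\text{in }\Lambda.\]

On the other hand, let $d/r\ge2g-1$. Over the strata of $\cT_{r,d}$ with $\Delta<d/r-2g+2$, the stack $\cP_{r,d}$ is a vector bundle of rank $\chi(\al)$ with the zero section removed. Over any other stratum it has dimension at most $\chi(\al)+\kappa-(r-1)\Delta$, by Lemma \ref{lm:strata}. Hence $q^{-\chi(\al)}[\cP_{r,d}]-[\cT_{r,d}]$ tends to $0$ in $H_r$ as $d\to\infty$. Its image in $\Lambda$ is independent of $d$ and $\mathcal N_r$ is closed, so this image is zero. We obtain $b_r=q^{(g-1)r}Z(q^{-r})b_{r-1}$, and the formula follows by induction.
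\end{proof}

\subsection{The zeta function in several variables}
Write $\bn'=(n_1,\dots,n_{r-1})$. A point of $Q_\bn$ consists of a point $E'$ of $Q_{\bn'}$, a pair $(L,s)$ of type $(1,n_r)$, and an extension of $L$ by $E'$ with a lift of $s$. Such an extension with a lift is the pull-back of a unique extension of $L/s\cO_X$ by $E'$. Thus we have a map
\begin{equation}\label{eq:fibre}
Q_\bn\to Q_{\bn'}\times\cP_{1,n_r}\quad\text{with fibres}\quad\Ext^1(L/s\cO_X,E').
\end{equation}

\begin{proposition}\label{pr:quot}
We have $P_X^{(r)}(t_1,\dots,t_r)=\int P(t_1)\cdots P(t_r)$. In particular, $P_X^{(r)}$ is a polynomial of degree at most $2g$ in each variable. It admits the factorization \eqref{eq:euler}.
\end{proposition}

\begin{proof}
Let $\al'$ be the type of $E'$. Then $\chi(\al')-\chi((1,n_r),\al')=(r-1)n_r$. So Lemma \ref{lm:lift} gives $[Q_\bn]=q^{(r-1)n_r}[Q_{\bn'}]Z_{n_r}$ in $\Lambda$. The first claim follows by induction.

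An inclusion $\cO_X^{\oplus r}\subset E$ amounts to independent choices of stalks at the points of the support of its cokernel, and each $n_i$ is a sum of local lengths. Hence $Z_X^{(r)}$ is the product of the analogous series for cokernels supported in the smooth locus $X^\circ$, and of the series $Z_y^{(r)}$ for cokernels supported at the singular points $y$.

For cokernels supported in $X^\circ$, the pairs $(L,s)$ are effective divisors and the fibres in \eqref{eq:fibre} have dimension $(r-1)n_r$. So the factor of $X^\circ$ is $\prod_i\sum_n[S^nX^\circ]t_i^n$. This proves \eqref{eq:euler} with
\[N_y^{(r)}=Z_y^{(r)}\prod_{i=1}^r(1-t_i)^{\beta_y},\]
where $\beta_y$ is the number of branches at $y$. This series depends only on the completed local ring at $y$. By pinching $\mathbb P^1$ we obtain a rational curve $X'$ whose only singular point has the same completed local ring. Therefore $N_y^{(r)}=P_{X'}^{(r)}$ is a polynomial.
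\end{proof}

\begin{remark}
The order of the variables matters. Let $m_y=\dim\Ext^1(\Bbbk_y,\cO_X)$. By \eqref{eq:fibre}, the coefficients of $t_2$ and $t_1$ in $Z_X^{(2)}$ differ by $\sum_y(q^{m_y-1}-1)[\mathbb P^{m_y-1}]$. So $\Lambda$ is non-commutative whenever $X$ is not Gorenstein.
\end{remark}

\begin{remark}
By duality, the $Q_\bn$ stratify the Quot schemes of points of $\omega_X^{\oplus r}$. Hence $Z_X^{(r)}(t,qt,\dots,q^{r-1}t)$ is a Quot zeta function of the kind studied in \cite{HJ}.
\end{remark}

\section{Zagier-type formula}\label{sec:zagier}

Write $\un_{\ge\ta}=\sum a_{r,d}x^{(r,d)}$ and $\un_{>\ta}^{-1}=\sum c_{r,d}x^{(r,d)}$. Let $P(\bq_\rho)\in\Lambda$ be the ordered product of the values of $P$ at the entries of $\bq_\rho$. The next lemma is the computation of \cite[\S8]{MR}, carried out so as to keep the order of the factors.

\begin{lemma}\label{lm:inv}
For every $r\ge0$,
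\[\sum_da_{r,d}t^d=\sum_{|\rho|=r}\gamma_\rho A_\rho(t)P(\bq_\rho),\qquad
\sum_dc_{r,d}t^d=\sum_{|\rho|=r}\gamma_\rho C_\rho(t)P(\bq_\rho).\]
\end{lemma}

\begin{proof}
Take $N>-\ta$ and write $\un_{\ge-N}=1+B$. The Harder--Narasimhan filtration gives
\[1+B=\un_{>\ta}\circ w=\un_{\ge\ta}\circ v^{-1},\]
where the terms of $w-1$ have slope $\le\ta$ and those of $v-1$ have slope $<\ta$. Separating slopes, we find
\begin{gather*}
\un_{>\ta}^{-1}=1-(\un_{>\ta}^{-1}\circ B)|_{\mu>\ta},\\
v=1-(B\circ v)|_{\mu<\ta},\qquad \un_{\ge\ta}=1+(B\circ v)|_{\mu\ge\ta}.
\end{gather*}
Let $B_\al$ be the coefficients of $B$. Iterating, we obtain for $d>r\ta$, respectively $d\ge r\ta$,
\[c_{r,d}=\sum_{d_{\le i}>r_{\le i}\ta}(-1)^kq^{m}B_{\al_1}\cdots B_{\al_k},\qquad
a_{r,d}=\sum_{d_{>i}<r_{>i}\ta}(-1)^{k-1}q^{m}B_{\al_1}\cdots B_{\al_k}.\]
Here $r\ge1$, the sums run over the decompositions of $(r,d)$ into types $\al_i=(r_i,d_i)$ of positive rank which satisfy the stated inequality for all $1\le i<k$, and
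\begin{align*}
m=\sum_{i<j}(r_id_j-r_jd_i)&=(r-r_k)d-\sum_{i<k}(r_i+r_{i+1})d_{\le i}\\
&=(r_1-r)d+\sum_{i<k}(r_i+r_{i+1})d_{>i}.
\end{align*}

On both index sets $m$ tends to $-\infty$. By Lemma \ref{lm:strata}, the $B_{\al_i}$ have uniformly bounded dimension, and each converges to $b_{r_i}$ as $N\to\infty$. So we may replace $B_{\al_i}$ by $b_{r_i}$. Summing the geometric series in $d_{\le i}$, respectively $d_{>i}$, gives
\begin{align}
c_{r,d}&=-\sum_{|\rho|=r}b_{r_1}\cdots b_{r_k}\,q^{(r-r_k)d}\prod_{i<k}\frac{q^{-(r_i+r_{i+1})\lfloor r_{\le i}\ta\rfloor}}{1-q^{r_i+r_{i+1}}},\notag\\
a_{r,d}&=\sum_{|\rho|=r}b_{r_1}\cdots b_{r_k}\,q^{(r_1-r)d}\prod_{i<k}\frac{q^{(r_i+r_{i+1})\lceil r_{>i}\ta\rceil}}{1-q^{r_i+r_{i+1}}}.\label{eq:a}
\end{align}
By Proposition \ref{pr:mass}, we have $b_{r_1}\cdots b_{r_k}\prod_{i<k}(1-q^{r_i+r_{i+1}})^{-1}=\gamma_\rho P(\bq_\rho)$. It remains to sum over $d>r\ta$, respectively $d\ge r\ta$.
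\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
For $r=r'+1+r''$ and $d=d'+n+d''$, the product $x^{(r',d')}\circ\xi\circ x^{(1,n)}\circ x^{(r'',d'')}$ equals
\[q^{(1-g)r'-r''d'+(r'-r'')n+(r'+1)d''}\,\xi\circ x^{(r,d)}.\]
So for $d\le r\ta$, Theorem \ref{th:wc} says that $q^{(1-g)\binom r2}[\cM_\ta(r,d)]\in\Lambda$ is the coefficient of $t^d$ in
\[\sum_{r'+r''=r-1}q^{(1-g)r'}\Bigl(\sum_{d'}c_{r',d'}(q^{-r''}t)^{d'}\Bigr)Z(q^{r'-r''}t)\Bigl(\sum_{d''}a_{r'',d''}(q^{r'+1}t)^{d''}\Bigr).\]
Substituting Lemma \ref{lm:inv}, applying $\int$ and using Proposition \ref{pr:quot} gives the first formula.

For the second, take $\ta=d/r$, so that $a_{r,d}=q^{(1-g)\binom r2}[\cM(r,d)]$. We have $\lceil r_{>i}\ta\rceil=r_{>i}\ta+\{r_{\le i}\ta\}$ and $\sum_{i<k}(r_i+r_{i+1})r_{>i}=r(r-r_1)$. Insert these in \eqref{eq:a} and apply $\int$.
\end{proof}

\section{Nodes and cusps}

\subsection{Extensions of lattices}
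Let $(\cO,\fm)$ be the local ring of $X$ at a node or an ordinary cusp $y$, and let $\tO$ be its normalization. The ring $\cO$ is Gorenstein and $\dim\tO/\cO=1$. We have $\fm=\pi\tO$ for some $\pi$, and $\tO/\fm$ is a two-dimensional algebra with $1+\eps$ maximal ideals.

Every finitely generated torsion-free module $M$ of rank $r$ is isomorphic to $\cO^{r-j}\oplus\tO^j$, see \cite{Ba,Se}. We call $j=\dim M/\fm M-r$ the defect of $M$. These facts and the computations below hold over every extension of $\Bbbk$, so they may be used in families.

\begin{lemma}\label{lm:ext}
Let $M$ have rank $r-1$ and defect $j$. Let $L\supset\cO$ be torsion-free of rank one with $\dim L/\cO=n$. For a class in $\Ext^1(L/\cO,M)$, consider the defect of the induced extension of $L$ by $M$.
\begin{enumerate}
\item If $L$ is free, then $\dim\Ext^1(L/\cO,M)=(r-1)n$ and the defect is always $j$.
\item If $L$ is not free, then the defect is $j+1$, $j$ or $j-1$. The motives of the three loci are $q^{(r-1)n-j}$ times
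\[1,\qquad(1+\eps)(q^j-1),\qquad(q^j-1)(q^j-\eps),\]
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L=f^{-1}\cO$, then $\Ext^1(L/\cO,M)\simeq M/fM$ has dimension $(r-1)n$, and every extension of $L$ splits. This proves (1).

Let $L=f^{-1}\tO$, so that $\dim\tO/f\tO=n-1$. By Gorenstein duality, $\Ext^1(L,\cO)=0$ and $\dim\Ext^1(L/\cO,\cO)=n$. So each free summand of $M$ splits off and contributes a factor $q^n$. We may thus assume that $M=\tO^j$ and $r-1=j$.

Write $\tO=\cO+\cO\theta$. The surjection $\cO^2\to\tO\simeq L$ has kernel $\{(-c\theta,c):c\in\fm\}$. Therefore
\[\Ext^1(L,M)\simeq\Hom(\fm,M)/M=\pi^{-1}M/M\simeq(\tO/\fm)^j.\]
The sequence
\[0\to M/fM\to\Ext^1(L/\cO,M)\to\Ext^1(L,M)\to0\]
is exact, and its first term has dimension $jn-j$. This accounts for the common factor in (2).

The extension corresponding to $v\in M$ is
\[M_v=(M\oplus\cO^2)/\{(c\pi^{-1}v,c\theta,-c):c\in\fm\}.\]
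If $\bar v$ is the image of $v$ in $M/\fm M$, then $\dim M_v/\fm M_v=2j+2-\dim\tO\bar v$. So $M_v$ has defect $j+1-\dim\tO\bar v$. We have $\dim\tO\bar v\le1$ exactly when $\bar v$ is annihilated by a maximal ideal of $\tO$. This locus is a union of $1+\eps$ linear subspaces of dimension $j$, which meet only in $0$ if there are two of them. Its complement has motive $q^{2j}-1-(1+\eps)(q^j-1)=(q^j-1)(q^j-\eps)$.
\end{proof}

\subsection{The local polynomial}

\begin{proof}[Proof of Theorem \ref{th:nodal}]
By \eqref{eq:euler} and Theorem \ref{th:explicit}, it suffices to prove
\begin{equation}\label{eq:N}
N_y^{(r)}=\sE_\eps\prod_{i=1}^r(1-at_i+qt_i^2).
\end{equation}

We first count the rank one modules $L\supset\cO$ according to $\dim L/\cO$. The nonzero ideals of $\tO$ are counted by $\zeta(t)=(1-t)^{-1-\eps}$. So the non-free modules $L=f^{-1}\tO$ contribute $t\zeta(t)$. The free modules other than $\cO$ are $f^{-1}\cO$ with $0\ne f\in\fm$. The ideals $f\tO\subset\fm$ are counted by $t^2\zeta(t)$. For each of them, the choices of $f\cO$ form a torsor under $\tO^\times/\cO^\times$, which has motive $q-\eps$. So the free modules contribute
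\[1+(q-\eps)t^2\zeta(t)=\zeta(t)\bigl(1-(1+\eps)t+qt^2\bigr).\]

Refine the series $Z_y^{(r)}$ to a vector $\mathbf z_r$ by attaching a basis vector $e_j$ to the locus of defect $j$. Thus $\mathbf z_0=e_0$. By \eqref{eq:fibre} and Lemma \ref{lm:ext}, in the passage from $\mathbf z_{r-1}$ to $\mathbf z_r$ a free $L$ acts as the identity, and a non-free $L$ acts as
\[\Theta e_j=q^{-j}\bigl(e_{j+1}+(1+\eps)(q^j-1)e_j+(q^j-1)(q^j-\eps)e_{j-1}\bigr).\]
Hence $\mathbf z_r=\zeta(t_r)(1-\mathsf at_r+qt_r^2)\mathbf z_{r-1}$, where $\mathsf a=1+\eps-\Theta$. Explicitly,
\[\mathsf ae_j=q^{-j}\bigl(-e_{j+1}+(1+\eps)e_j+(1-q^j)(q^j-\eps)e_{j-1}\bigr).\]

Define linear forms by $\phi_n(e_j)=\prod_{i=0}^{n-1}(1-q^{j-i})$. The form $\phi_0$ forgets the defect, so
\[N_y^{(r)}=\phi_0\Bigl(\prod_{i=1}^r(1-\mathsf at_i+qt_i^2)\,e_0\Bigr).\]
Directly, $\phi_0\mathsf a=\phi_1+\eps\phi_0$. For $n\ge1$ we use
\begin{gather*}
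\phi_n(e_{j+1})=(1-q^{j+1})\phi_{n-1}(e_j),\qquad (1-q^j)\phi_n(e_{j-1})=\phi_{n+1}(e_j),\\
\phi_n(e_j)=(1-q^{j-n+1})\phi_{n-1}(e_j).
\end{gather*}
With all forms on the right evaluated at $e_j$, these identities give
\begin{align*}
\phi_n(\mathsf ae_j)&=\phi_{n+1}+q\phi_{n-1}+q^{-j}(\phi_n-\phi_{n-1})+\eps q^{-j}(\phi_n-\phi_{n+1})\\
&=\phi_{n+1}+\eps q^{-n}\phi_n+(q-q^{1-n})\phi_{n-1}.
\end{align*}
This is the recursion \eqref{eq:hermite}, so $\phi_0h_n(\mathsf a)=\phi_n$. Since $\phi_n(e_0)=0$ for $n\ge1$, we have $\phi_0(f(\mathsf a)e_0)=\sE_\eps(f)$ for every polynomial $f$. This proves \eqref{eq:N}.
\end{proof}

\begin{example}\label{ex}
For a node, $\sE(a)=1$ and $\sE(a^2)=q$. Let $2<\ta<3$. On a smooth cubic,
\[[\cM_\ta(2,4)]=[\mathbb P^3][X]+q[X]^2.\]
For a nodal cubic we replace $[X]$ by $1+q-a$ and apply $\sE$, which gives
\[[\cM_\ta(2,4)]=q[\mathbb P^3]+q(q^2+q-1).\]
Substituting $[X]=q$ into the smooth formula would miss the term $q^2-q$.

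This term can be seen at the wall $\ta=3$. If one of the two rank one sheaves involved is locally free, the wall-crossing replaces a point by $\mathbb P^1$. If neither is locally free, it replaces $\mathbb P^1$ by $\mathbb P^2$.
\end{example}

\end{document}
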